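# The fundamental group of the space of hyperbolic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kummer and Shamovich proved that the hyperbolic subschemes form a connected subset of the real Hilbert scheme. We show that this set is simply connected only for hypersurfaces and linear spaces, and we compute its fundamental group for the Hilbert polynomial of every smooth irreducible variety. In dimension $k$ the group is $(\mathbb Z/2)^{k+1}$, with explicit exceptions. The method also shows that every Hilbert scheme of complex projective space is simply connected.

## 1. Introduction

Fix $0\le k<n$ and put $c=n-k$. In $\mathbb P^n$ let
$$L=V(z_0,\dots,z_{c-1}),\qquad E=V(z_c,\dots,z_n).$$
A real subscheme of dimension $k$ is *hyperbolic* with respect to $E$ if it misses $E$ and meets every real $c$-plane containing $E$ only in real points.

Let $P$ be a polynomial of degree $k$ with $H=\operatorname{Hilb}^P(\mathbb P^n)\ne\emptyset$, and let $d$ be the degree of the subschemes in $H$. Let
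$$Z\subset\mathcal H\subset U\subset H(\mathbb R)$$
consist of the subschemes that are, respectively, supported on $L$, hyperbolic with respect to $E$, and disjoint from $E$. All spaces carry the classical topology.

### Previous results

Nuij [N] proved that the space of hyperbolic hypersurfaces is connected and simply connected. Kummer and Shamovich [KS] proved that $\mathcal H$ is connected for every $P$. To my knowledge, connectedness is all that was known about the homotopy type of $\mathcal H$ for general $P$.

For the Hilbert scheme itself, Hartshorne [Ha] proved connectedness, and Gotzmann [G2] proved simple connectedness over $\mathbb C$ in the case of curves. For nonplanar curves in $\mathbb P^3$ of degree $d\geq 3$ and genus $g$, Gotzmann [G3] showed that $A_1(H)_{\mathbb Q}$ has dimension $3$ if $g\le(d-2)^2/4$, and $4$ otherwise. The Hilbert scheme of points of $\mathbb A^n$ is homotopy equivalent to its punctual part [T], and its homotopy type is known in a stable range [HJNTY].

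### New results

**Theorem A.** *Let $P$ be arbitrary.*

1. *The compact set $Z$ is path connected, and it is a strong deformation retract of both $\mathcal H$ and $U$.*
2. *The following are equivalent: $\mathcal H$ is contractible; $\mathcal H$ is simply connected; $H_1(\mathcal H;\mathbb Z/2)=0$; $P$ is the Hilbert polynomial of a hypersurface of $\mathbb P^n$ or of a linear subspace.*

**Theorem B.** *Let $k\ge1$, and let $P$ be the Hilbert polynomial of an integral variety $X\subset\mathbb P^n_{\mathbb C}$ with $\dim\operatorname{Sing}X\le1$.*

1. *If $X$ is linear, $\mathcal H$ is contractible. If $X$ is a hypersurface in its span, $\mathcal H\simeq\mathbb{RP}^{c-1}$.*
2. *If $n=3$ and $X$ is a twisted cubic, $\pi_1(\mathcal H)\cong\mathbb Z\times\mathbb Z/2$.*
3. *In all other cases, $\pi_1(\mathcal H)\cong(\mathbb Z/2)^{k+1}$.*

*The formula in (3) also holds for $k=0$, $d\ge2$, $n\ge3$.*

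**Theorem C.** *$H(\mathbb C)$ is simply connected for every $P$. In cases (2) and (3) of Theorem B, and for $k=0$ with $d,n\ge2$, we have $H_2(H(\mathbb C);\mathbb Z)\cong\mathbb Z^{k+2}$.*

The retraction in Theorem A adapts Totaro's idea [T], which already applies to $U$. For the rest we decompose $H$ into Gröbner strata (see [K]). The use of additive group actions goes back to Horrocks [Ho], and rational curves leading toward the lexicographic point appear in [PS, Le].

The main new ingredient is an additive group action on the *whole* of every stratum other than the lexicographic point. It implies that only one-dimensional strata contribute generators. We classify these strata, and exclude the unwanted ones by a Castelnuovo-type argument.

## 2. The retraction

For $X\in H(\mathbb R)$ put
$$\rho(X)=\max_{z\in X(\mathbb C)}\frac{|(z_0,\dots,z_{c-1})|}{|(z_c,\dots,z_n)|}\in[0,\infty].$$
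The universal family is proper and flat, hence proper and open on complex points. So $\rho$ is continuous. We have $Z=\{\rho=0\}$ and $U=\{\rho<\infty\}$. For $s>0$, let $\sigma_s$ multiply $z_0,\dots,z_{c-1}$ by $s$. It preserves $\mathcal H$ and multiplies $\rho$ by $s$.

By Tarski–Seidenberg, $\mathcal H$ is semialgebraic. Triangulate $H(\mathbb R)$ so that $Z$ is a full subcomplex and $\mathcal H$ is a union of open simplices. The open star of $Z$ deformation retracts linearly onto $Z$. Each point stays in its open simplex until it reaches $Z$, so this retraction preserves $\mathcal H$.

By compactness, the star contains $\{\rho\le\varepsilon\}$ for some $\varepsilon>0$. The homotopy
$$(X,u)\longmapsto\sigma_{1-u+u\min(1,\varepsilon/\rho(X))}X,\qquad 0\le u\le1,$$
fixes $Z$ and moves $\mathcal H$ into $\{\rho\le\varepsilon\}$. Following it by the linear retraction shows that $Z$ is a strong deformation retract of $\mathcal H$. The same argument applies to $U$. Connectedness is proved in Proposition 4.

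## 3. The lexicographic point

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $S=\mathbb K[z_0,\dots,z_n]$. Order monomials lexicographically, with $z_0>\dots>z_n$. Fix a sufficiently large $m$, and embed $H$ in a Grassmannian by $I\mapsto I_m$. Points of $H(\mathbb K)$ are saturated ideals, but we often describe them only in degrees $\ge m$. The Hilbert function of an ideal means that of its quotient, and $\Delta h(t)=h(t)-h(t-1)$.

For $\ell\in\mathbb N^n$, let $\operatorname{Lex}(\ell)$ be the span of the monomials $z^u$ with $(u_0,\dots,u_{n-1})\ge\ell$ lexicographically. These are the saturated *lex* ideals. Put $r_j=\ell_0+\dots+\ell_j$ and $r_{-1}=0$. Sorting the monomials outside $\operatorname{Lex}(\ell)$ by the first $j$ with $u_j<\ell_j$ gives the Hilbert series
$$\sum_{j=0}^{n-1}(1-x)^{j-n}\sum_{r_{j-1}\le e<r_j}x^e.\tag{1}$$

By Macaulay's theorem, exactly one $\operatorname{Lex}=\operatorname{Lex}(\ell)$ has Hilbert polynomial $P$, and it has the smallest Hilbert function among ideals with this polynomial. Here $\ell_j=0$ for $j<c-1$ and $\ell_{c-1}=d$. By Gotzmann's theorem [G1], every saturated ideal with Hilbert polynomial $P$ is $r_{n-1}$-regular.

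### Linear sections

For $X\in H(\mathbb C)$ and $c-1\le j\le n-1$, let $X_j\subset\mathbb P^{j+1}$ be its successive general linear sections, with $X_{n-1}=X$. Let $I_j$ be the saturated ideal of $X_j$ and $h_j$ its Hilbert function. By (1), $X_j$ has the Hilbert polynomial of $\operatorname{Lex}(\ell_0,\dots,\ell_j)$, whose Hilbert function we call $h_j^{\rm lex}$. Put
$$\epsilon_j=h_j-h_j^{\rm lex}\ge0,\qquad \kappa_j(t)=\dim(I_j/\bar I_{j+1})_t,$$
where $\bar I_{j+1}$ is the restriction of $I_{j+1}$ to the hyperplane. Then $\epsilon_j(t)=0$ for $t\ge r_j$, and $\Delta h_{j+1}=h_j+\kappa_j$. Hence
$$\Delta\epsilon_{j+1}=\epsilon_j+\kappa_j-\mathbf 1_{[r_j,r_{j+1})},\qquad \ell_{j+1}=\sum_t(\epsilon_j+\kappa_j)(t).\tag{2}$$

### Curves through Lex

For nonzero forms $f_j\in\mathbb K[z_j,\dots,z_n]$ of degree $\ell_j$, put
$$I(f)=f_0\bigl(z_0,\ f_1\bigl(z_1,\ \dots\ f_{n-2}(z_{n-2},f_{n-1})\dots\bigr)\bigr).\tag{3}$$
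Its Hilbert function does not depend on $f$, and the choice $f_j=z_j^{\ell_j}$ gives $\operatorname{Lex}$. If $\ell_j>0$, let $\gamma_j\cong\mathbb{KP}^1$ be the curve obtained from $\operatorname{Lex}$ by changing $f_j$ to $z_j^{\ell_j-1}\lambda$, with $0\neq\lambda\in\langle z_j,z_{j+1}\rangle$. Over $\mathbb R$, it lies in $Z$ exactly when $j\ge c$.

Let $o=[0:\dots:0:1]$. Suppose that $\ell_{n-1}>0$, and let $J=\operatorname{Lex}(\ell_0,\dots,\ell_{n-1}-1)$. The kernels of the surjections $\widetilde J\to\mathcal O_o$ form a projective space $\Pi\subset H$ containing $\operatorname{Lex}$. Its homogeneous coordinates correspond to the minimal generators of $J$, and $\Pi(\mathbb R)\subset Z$. If $\dim\Pi\ge1$, let $\gamma_n$ be any line in $\Pi$ through $\operatorname{Lex}$. Up to orientation, its homotopy class does not depend on the choice.

**Lemma 1.** *Those $\gamma_j$ that are defined are linearly independent in $H_1(H(\mathbb R);\mathbb Z/2)$ and in $H_2(H(\mathbb C);\mathbb Z)$.*

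*Proof.* For large $t$, let $q_j(t)$ be the degree on $\gamma_j$ of the line bundle with fibres $(\det I_t)^\vee$. Over $\mathbb R$, its reduction mod $2$ is the value of the first Stiefel–Whitney class. Clearly $q_n=1$.

For $j<n$, the bundle with fibres $I_t$ restricts on $\gamma_j$ to a trivial bundle plus $\mathcal O(-1)\otimes N_{t-r_j}$. Here $N=\operatorname{Lex}(0,\ell_{j+1},\dots,\ell_{n-1})\subset\mathbb K[z_j,\dots,z_n]$. So $q_j$ is a polynomial with $\Delta^{n-j}q_j=1$.

Given a nontrivial linear relation, take the least $j$ with a nonzero coefficient. Applying $\Delta^{n-j}$ to the resulting relation among the $q_i$ gives a contradiction. ∎

**Proof of Theorems A(2) and B(1).** If some $\gamma_j$ with $j\ge c$ is defined, then $H_1(\mathcal H;\mathbb Z/2)\ne0$ by Lemma 1. For $k=0$, the curve $\gamma_n$ is defined unless $d=1$ or $n=1$, and in those cases $Z$ is a point.

It remains to treat $k\ge1$ with $\ell_c=\dots=\ell_{n-1}=0$. This says that $P$ is the Hilbert polynomial of a hypersurface of degree $d$ in $\mathbb P^{k+1}$. By (2), every $X\in H(\mathbb C)$ has $\epsilon_{n-1}=0$, so it lies in some $\mathbb P^{k+1}$. There it contains a hypersurface with the same Hilbert polynomial, so it equals that hypersurface.

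Thus $Z$ is a point if $d=1$. If $d\ge2$, then $Z$ is the space $\mathbb{RP}^{c-1}$ of $(k+1)$-planes containing $L$. Now apply Section 2. ∎

## 4. An additive group action on each stratum

Let $\operatorname{in}(f)$ be the **smallest** monomial of $f$. For a monomial ideal $M\in H(\mathbb K)$, put
$$C_M=\{I\in H(\mathbb K):\operatorname{in}(I_m)=M_m\}.$$
These finitely many strata partition $H(\mathbb K)$. Each $C_M$ is a closed algebraic subset of a Schubert cell $\Omega_M$, which is an affine space with origin $M$. The stratum of $\operatorname{Lex}$ is a point.

The set $Z$ is a union of strata. Indeed, if $I$ contains a power of $(z_0,\dots,z_{c-1})$, so does $\operatorname{in}(I)$. Conversely, if $z_j^N\in\operatorname{in}(I)$, then $z_j^N\in I+(z_0,\dots,z_{j-1})$, and we apply induction on $j<c$.

A linear map has *weight* $\chi$, a Laurent monomial, if it sends each monomial $u$ to a scalar multiple of $u\chi$. The *roots* are the derivations $z_p\partial_q$ with $p<q$. An ideal is *Borel* if it is monomial and all roots preserve it.

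Write $u_{<i}$ for the factor of a monomial $u$ in the variables $z_0,\dots,z_{i-1}$. A Borel ideal $M$ has the following standard property, for monomials $u,v$ of equal degree:
$$u\in M\ \text{ and }\ \deg v_{<i}\ge\deg u_{<i}\text{ for all }i\quad\Longrightarrow\quad v\in M.\tag{4}$$

**Lemma 2.** *Let $M$ be Borel but not lex. There is a degree-preserving linear operator $\theta$ on $S$, of a single weight and raising the monomial order, such that $\theta^2=0$, $\theta M_m\not\subset M_m$, and $1+t\theta$ preserves $C_M$ for all $t\in\mathbb K$. If $M\not\subset(z_0)$, then $\theta$ kills $(z_0)$.*

*Proof.* Let $a$ be the smallest monomial in $M_m$, and let $b$ be the largest monomial of degree $m$ outside $M$. Then $a<b$. Choose $i\in\{1,\dots,n\}$ maximizing $s=\deg a_{<i}-\deg b_{<i}$. By (4), $s>0$. So $a_{<i}\ne b_{<i}$, and therefore $a_{<i}<b_{<i}$.

Let $\theta$ be the $\mathbb K[z_i,\dots,z_n]$-linear operator that sends $a_{<i}$ to $b_{<i}z_n^s$ and kills all other monomials in $z_0,\dots,z_{i-1}$. It raises the order and satisfies $\theta^2=0$. If $M\not\subset(z_0)$, then $z_0\nmid a$, so $\theta$ kills $(z_0)$. By the choice of $i$, we have $\deg\theta(a)_{<l}\le\deg b_{<l}$ for all $l$. Hence $\theta(a)\notin M$ by (4).

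Let $I\in C_M$. Every monomial $u$ occurring in $I_m$, and hence in $I_{\ge m}$, satisfies $u_{<i}\ge a_{<i}$. By descending induction, $I$ contains all monomials of degree $m$ larger than $b$. Since $I$ is saturated, $z_lb_{<i}\in I$ for $l<i$.

The space $(1+t\theta)I_{\ge m}$ is stable under multiplication by $z_i,\dots,z_n$. For $l<i$ and $f\in I_{\ge m}$, the previous paragraph shows that $z_l(f+t\theta f)$ lies in $I$ and is killed by $\theta$. So it lies in $(1+t\theta)I_{\ge m}$. This space is therefore an ideal, with the same initial monomials as $I_{\ge m}$. ∎

**Proposition 3.** *If $M$ is not lex, there is a diffeomorphism $\Omega_M\cong\mathbb K\times W$, with $W$ a vector space, taking $M$ to $0$ and $C_M$ to $\mathbb K\times\Sigma$. Here $\Sigma$ is homeomorphic to an open cone, with vertex $0$, over a possibly empty compact semialgebraic set $D$.*

*Proof.* If $M$ is not Borel, let $\theta$ be a root that does not preserve it. Otherwise take $\theta$ from Lemma 2. The group $\exp(t\theta)$ acts on $\Omega_M$, preserves $C_M$, and has a nonzero velocity at $M$. Choose a coordinate hyperplane $W\subset\Omega_M$ transverse to this velocity.

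Give the variables integer weights that induce the monomial order on $S_m$. The resulting action of $\mathbb R_{>0}$ preserves $C_M$. It has positive weight on every coordinate of $\Omega_M$, and on $\theta$. The map
$$\mathbb K\times W\to\Omega_M,\qquad (t,y)\mapsto\exp(t\theta)y,$$
is a local diffeomorphism at $0$ and is equivariant for contracting actions on both sides. It is therefore a diffeomorphism. Take $\Sigma=C_M\cap W$, and let $D$ be its intersection with the unit sphere. ∎

Call $M$ and $C_M$ *thin* if $\dim_{\mathbb K}C_M=1$, or equivalently if $M$ is not lex and $D=\emptyset$. Then $C_M$ is a smooth curve diffeomorphic to $\mathbb K$. An ideal that is thin over $\mathbb C$ is thin over $\mathbb R$.

**Proposition 4.** *Let $Y$ be $H(\mathbb K)$, or $Z$ with $\mathbb K=\mathbb R$.*

1. *$Y$ is path connected, and $H(\mathbb C)$ is simply connected.*
2. *Suppose that the closure of every thin stratum $C\subset Y$ is $C\cup\{\operatorname{Lex}\}$. Then these closures generate $\pi_1(Y,\operatorname{Lex})$ if $\mathbb K=\mathbb R$, and $H_2(Y;\mathbb Z)$ if $\mathbb K=\mathbb C$.*

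*Proof.* Order the strata so that their successive unions $Y_0\subset Y_1\subset\cdots$ are closed. The first stratum is compact, so it is $\{\operatorname{Lex}\}$. Each later stratum $Y_i\setminus Y_{i-1}$ is an open cone over the join $D'=S^{\dim_{\mathbb R}\mathbb K-1}*D$.

Let $V_r$ be the complement in $Y_i$ of the points of radius less than $r$ in this cone. The $V_r$ form a neighbourhood basis of $Y_{i-1}$, and $V_1$ retracts radially onto $V_r$ for $r\geq1$. Combining this with the retraction of a small simplicial neighbourhood, as in Section 2, shows that $Y_{i-1}$ is a strong deformation retract of $V_1$. Up to homotopy, $Y_i$ is thus obtained from $Y_{i-1}$ by attaching a cone over $D'$.

The space $D'$ is nonempty, and it is connected if $\mathbb K=\mathbb C$. With van Kampen's theorem, this proves (1).

If $D\ne\emptyset$, then $D'$ is connected for $\mathbb K=\mathbb R$ and simply connected for $\mathbb K=\mathbb C$. So $Y_{i-1}\subset Y_i$ is surjective on $\pi_1$, respectively on $H_2$. If $D=\emptyset$, the hypothesis gives $Y_i=Y_{i-1}\vee\mathbb{KP}^1$. This proves (2). ∎

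This completes the proof of Theorem A and of the first assertion of Theorem C.

## 5. Thin ideals

In this section $\mathbb K=\mathbb R$ and the Hilbert polynomial is arbitrary.

**Proposition 5.** *Let $M$ be thin and of codimension at least $2$, with $z_0\notin M$. Then $M$ has one of the following forms.*

**Type I.** $M=(z_1^s)+z_0(z_0,\dots,z_{n-1})$ *with $s\ge1$.*

**Type II.** *$M$ is generated by $z_0z_1$ and two lex ideals*
$$M_\alpha=\operatorname{Lex}(\alpha_1,\dots,\alpha_{n-1})\subset\mathbb R[z_1,\dots,z_n],\qquad M_\beta=\operatorname{Lex}(\beta_1,\dots,\beta_{n-1})\subset\mathbb R[z_0,z_2,\dots,z_n],$$
*with $\alpha_1,\beta_1\ge1$. Let $A_j,B_j$ be the partial sums of $\alpha,\beta$, and let $w$ be the last index with $\beta_w>0$. Then $w\le n-2$, and*
$$A_{j+1}\le B_j-1+\eta\quad(j<w),\qquad A_{w+1}\le B_w-2+\eta\tag{5}$$
*holds with $\eta=1$. It holds with $\eta=0$ if the degree $\alpha_1+\beta_1-1$ of $M$ is at least $3$.*

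*Proof.* The hypotheses force $n\ge2$. A *direction* is the velocity at $M$ of a smooth path in $C_M$, viewed in $\operatorname{Hom}(M_m,S_m/M_m)$. Since $M$ is thin, all directions are proportional.

The roots give directions of distinct weights, so at most one root fails to preserve $M$. That root has the form $z_p\partial_{p+1}$, because every other root is a commutator of two roots. Now $M$ contains a monomial not divisible by $z_1$, and therefore a power of $z_0$.

Let $e\ge1$ be maximal with $z_0^e\notin M$. Put $R=\mathbb R[z_1,\dots,z_n]$ and write $M=\bigoplus_i z_0^iM_i$, with $M_i\subset R$ and $M_{-1}=0$. Then $M_0\ne0$, and $M_e$ is proper and saturated.

**Step 1: two sources of directions.**

(a) Let $i<e$, and let $\varphi:M_i/M_{i-1}\to(R/M_e)(i-e)$ be a graded $R$-linear map, defined in large degrees. Consider the sums $\sum z_0^jf_j$ with
$$f_j\in M_j\ \ (j\ne e),\qquad f_e\equiv t\varphi(f_i)\pmod{M_e}.$$
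They are stable under $R$ and $z_0$, so they form an ideal in $C_M$. Thus $\varphi$ gives a direction.

(b) Let $\mathcal D\subset\{\partial_1,\dots,\partial_n\}$ be such that $z_0\partial$ preserves $M$ for every $\partial\in\mathcal D$. Suppose $M_0$ contains a monomial in the corresponding variables. Choose a product $\partial^\nu$ of elements of $\mathcal D$, of least order, with $\partial^\nu M_0\not\subset M_e$. Since $\partial M_i\subset M_{i+1}$, we have $|\nu|>e$. By the Leibniz rule and minimality, $\partial^\nu:M_0\to R/M_e$ is $R$-linear. By (a), $h\partial^\nu$ gives a direction for every monomial $h\in R$ of degree $|\nu|-e$. At least one of these directions is nonzero, since $M_e$ is saturated.

**Step 2: all roots other than $z_0\partial_1$ preserve $M$.**

This is clear if $z_0\partial_1$ does not preserve $M$. If it does, apply (b) with all the derivatives. We obtain a nonzero direction that raises the exponent of $z_0$, so the roots $z_p\partial_q$ with $p\ge1$ give zero directions.

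Consequently $M_0$ is Borel in $R$. Also $z_n$ is a nonzerodivisor on $S/M$: for a monomial $u$, the relation $uz_n\in M$ implies $uz_p\in M$ for all $p$.

**Step 3: if a nonzero homogeneous $y\in R/M_e$ is killed by $z_1,\dots,z_{n-1}$, then $M$ has type I.**

Each minimal monomial generator $z_0^iu$ of $M$, with $i<e$ and $u\in R$, gives a map as in (a). It sends $uz_n^N$ to $y$ times the appropriate power of $z_n$, and all other monomials to $0$. These directions are independent, so there is only one such generator. Thus $M_0$ is principal and Borel, say $M_0=(z_1^s)$.

If $z_0\partial_1$ does not preserve $M$, the direction just constructed must have weight $z_0/z_1$, so $e=1$. Otherwise $z_0z_1^{s-1}\in M$ is divisible by a second generator, and again $e=1$.

By (a), the space $H^0(\mathcal O_{V(M_1)}(s-1))$ is one-dimensional. It contains $z_n^{s-1}$ and a nonzero section killed by $z_1,\dots,z_{n-1}$. Hence $M_1=(z_1,\dots,z_{n-1})$, as required.

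**Step 4: if $z_0\partial_1$ preserves $M$, then Step 3 applies.**

Take $\partial^\nu$ from (b) and put $\psi=z_n^{|\nu|-e-1}\partial^\nu$. The directions $z_1\psi,\dots,z_n\psi$ have distinct weights, and the last is nonzero. So the others vanish, and the image of $\psi$ supplies $y$.

From now on assume that Step 3 does not apply. Then $z_0\partial_1$ gives a nonzero direction, and every direction is a multiple of it.

**Step 5: the form of $M$.**

First, $M\subset(z_0,z_1)$. Otherwise (b), with $\mathcal D=\{\partial_2,\dots,\partial_n\}$, gives a nonzero direction that does not lower the exponent of $z_1$.

The *level* of a monomial is its exponent of $z_1$. Call $l\ge1$ *bad* if some monomial $u\in M$ of level $l$ has $uz_0/z_1\notin M$. Some level is bad. Each bad level is witnessed by a generator of $M$, and hence, after multiplying by a power of $z_n$, in degree $m$.

We use a variant of Hartshorne's distractions. For $l\ge2$ and $z\in\{z_1,z_n\}$, let $\theta_{l,z}$ send a monomial $u$ to $uz_0z/z_1^2$ if its level is at least $l$, and to $0$ otherwise. This operator commutes with multiplication by the variables, except for multiplication by $z_1$ at level $l-1$. For $u$ of that level,
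$$z_1u=(1+t\theta_{l,z})(z_1u-t\,uz_0z/z_1).$$
So $(1+t\theta_{l,z})M$ is an ideal in $C_M$ if $z=z_1$, and also if $z=z_n$ and $l-1$ is not bad.

Suppose the least bad level $l$ were at least $2$. Then $\theta_{l,z_n}$ would be a direction of the wrong weight. It would be nonzero, because $uz_0z_n/z_1^2\in M$ implies $uz_0/z_1\in M$. So level $1$ is bad. The direction $\theta_{2,z_1}$ vanishes at level $1$, so it is zero. Hence no other level is bad, and $M'=(M:z_1)$ is Borel.

Put $M_\beta=M\cap\mathbb R[z_0,z_2,\dots,z_n]$. This ideal is saturated, Borel in its variables, and contained in $(z_0)$. We have $M=M_\beta\oplus z_1M'$.

Suppose $M'$ is not lex, and take its operator $\theta$ from Lemma 2. Since $M'\not\subset(z_0)$, we have $\theta M_\beta=0$. So $M_\beta\oplus z_1(1+t\theta)M'$ is an ideal in $C_M$. Its direction is nonzero and takes values in $(z_1)$, which is impossible because level $1$ is bad. Thus $M'$ is lex, and therefore $z_0\in M'$.

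Every $I$ in the stratum of $M_\beta$ lies in $(z_0)$, so $I\oplus z_1M'$ is an ideal in $C_M$. The resulting directions preserve levels, so they vanish. By Proposition 3, $M_\beta$ is lex. This gives the stated form, with $M_\alpha=M_0$.

**Step 6: the inequalities.**

For $1\le j<w$ put $v_j=z_0^{\beta_1}z_2^{\beta_2}\cdots z_j^{\beta_j}$. Define $v_w$ in the same way, but with the last exponent lowered by one. Each $v_j$ lies outside $M$, has $z_0$-exponent $e$, and is multiplied into $M$ by $z_0,\dots,z_j$. Since Step 3 does not apply, $w\le n-2$.

For $f\in M_\alpha$, take the coefficient of $z_1^{\alpha_1}\cdots z_j^{\alpha_j}$, an element of $\mathbb R[z_{j+1},\dots,z_n]$. Divide it by $z_{j+1}^{\alpha_{j+1}}$ and call the result $\pi_j(f)$. Because $M_\alpha$ is lex, $\pi_j$ is a well-defined $R$-linear map to $R/(z_1,\dots,z_j)$. It lowers degrees by $A_{j+1}$.

Let $j=w$, or let $j<w$ with $\beta_{j+1}>0$. Suppose that $s=A_{j+1}-\deg v_j\ge0$. By (a), $f\mapsto z_n^s\pi_j(f)v_j$ is a direction. It is nonzero, since it sends $z_1^{\alpha_1}\cdots z_{n-1}^{\alpha_{n-1}}$ to $v_j$ times a monomial in $z_{j+2},\dots,z_n$. Its weight must be $z_0/z_1$. This forces $s=0$ and $e=\alpha_1=1$, and then $\alpha_1+\beta_1-1\le2$.

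This proves (5) for these $j$. If $\beta_{j+1}=0$, the inequality for $j$ follows from the one for $j+1$. ∎

For an ideal $N\subset\mathbb K[z_p,\dots,z_n]$, put
$$[N]_p=z_0^{\ell_0}\bigl(z_0,\ z_1^{\ell_1}\bigl(z_1,\ \dots\ z_{p-1}^{\ell_{p-1}}(z_{p-1},\,z_p^{\ell_p}N)\dots\bigr)\bigr),$$
so that $[N]_0=z_0^{\ell_0}N$.

**Corollary 6.** *Let $M$ be thin with Hilbert polynomial $P$. Then either $C_M=\gamma_j\setminus\{\operatorname{Lex}\}$ for some $j\le n$, or $M=[N]_p$ with $N$ of type II in the variables $z_p,\dots,z_n$. This holds over both $\mathbb R$ and $\mathbb C$.*

*Proof.* Write $M=uN$, where $u$ is the greatest common divisor of $M$. Multiplication embeds $C_{(u)}\times C_N$ in $C_M$. The dimension of $C_{(u)}$ is the number of larger monomials of the same degree as $u$. So either $u=z_0^{s-1}z_1$ and $N$ is lex, or $u=z_0^s$ and $N$ is thin. Comparing with the lex ideal that has the Hilbert polynomial of $N$ shows that $s=\ell_0$.

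In the first case, $C_M$ contains $\gamma_0\setminus\{\operatorname{Lex}\}$. In the second case, if $z_0\in N$, we repeat the argument with the thin ideal $N/(z_0)$. In the end, either $C_M\supset\gamma_j\setminus\{\operatorname{Lex}\}$ for some $j<n$, or $M=[N]_p$ with $N$ as in Proposition 5.

If $N$ has type I, the lex ideal $[(z_p,z_{p+1}^s)]_p$ has Hilbert polynomial $P-1$, so it is $J$. The ideals
$$\bigl[(az_{p+1}^s+bz_pz_n^{s-1})+(z_p,\dots,z_{n-1})(z_p,z_{p+1}^s)\bigr]_p$$
form a line $\gamma_n\subset\Pi$. They equal $\operatorname{Lex}$ for $a=0$ and lie in $C_M$ otherwise.

Finally, a closed copy of $\mathbb K$ inside $C_M\cong\mathbb K$ is all of $C_M$. ∎

## 6. Type II does not occur for varieties

Let $X$ be as in case (2) or (3) of Theorem B. It spans a space of dimension at least $k+2$, so $c\ge2$ and $d\ge3$. Its general linear sections have the same codimension in their spans, so
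$$\epsilon_j(1)\ge1\qquad(c-1\le j\le n-1).\tag{6}$$

The section $X_{c-1}$ consists of $d$ points in linearly general position in a space of dimension at least $2$. Castelnuovo's lemma and Treger's theorem (see [JP]) give, respectively,
$$h_{c-1}(t)\ge\min(d,2t+1),\qquad I_{c-1}\text{ is generated in degrees}\le\lceil d/2\rceil.\tag{7}$$

We need two facts about $\kappa_j$.

**(F1)** *If $I_j$ is generated in degrees $\le t$ and $\kappa_j(t)=0$, then $\kappa_j$ vanishes from $t$ on, and $I_{j+1}$ is generated in degrees $\le t$.*

Indeed, $\bar I_{j+1}$ then agrees with $I_j$ in degrees $\ge t$, and generators of $\bar I_{j+1}$ lift to generators of $I_{j+1}$.

**(F2)** *If $c-1\le j\le n-3$, $t\ge r_j$ and $\kappa_j(t)=1$, then $\kappa_j(t+1)=0$.*

Since $I_j$ is $t$-regular, $(I_j)_{\ge t}$ has a linear presentation. So does its quotient $Q$ by the submodule generated by $(\bar I_{j+1})_t$. The module $Q$ is cyclic, so up to shift it is a polynomial ring modulo linear forms.

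The cones over $X_{j+1}$ with general vertex are hypersurfaces of degree at most $d\le t$. They generate its ideal sheaf away from its singular locus [M, Theorem 1 and its proof]. That locus is finite by Bertini's theorem, and a general hyperplane misses it. Hence $Q$ has finite length, so $Q_{t+1}=0$. As $Q$ surjects onto $(I_j/\bar I_{j+1})_{\ge t}$, (F2) follows.

**Proposition 7.** *No ideal $[N]_p$ with $N$ of type II has the Hilbert polynomial of $X$.*

*Proof.* Suppose that one does. Comparing dimensions gives $p\ge c-2$.

Shift the notation of Proposition 5 by writing $A_j,B_j,w$ for $r_p+A_{j-p}$, $r_p+B_{j-p}$ and $w+p$. Also put $A_p=r_p+1$ and $B_p=r_p$. Then $p<w\le n-2$, and (5) holds for $j>p$. We take $\eta=0$ if $p=c-2$, since $N$ then has degree $d\geq3$. Otherwise we take $\eta=1$.

The monomials outside $N$ are those outside $M_\beta$, together with those outside $M_\alpha$ that are divisible by $z_{p+1}$, each taken in its own ring. By (1), the Hilbert function of $[N]_p$ is therefore $g_{n-1}$, where
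$$g_p=h_p^{\rm lex},\qquad \Delta g_{j+1}=g_j+\mathbf 1_{[A_j,A_{j+1})}+\mathbf 1_{[B_j,B_{j+1})}.$$
Here $g_p=0$ if $p=c-2$. The functions $\delta_j=h_j-g_j$ vanish for large $t$, and
$$\Delta\delta_{j+1}=\delta_j+\kappa_j-\mathbf 1_{[A_j,A_{j+1})}-\mathbf 1_{[B_j,B_{j+1})}.\tag{8}$$
If $\eta=1$, then $r_p\ge3$, so $\delta_j(1)=\epsilon_j(1)\ge1$ and $A_j>1$.

We prove the following statement for $p<j\le w$.

> $(S_j)$ The ideal $I_j$ is generated in degrees $\le B_j-1$. The function $\delta_j$ is nonnegative, is positive on $[A_j,B_j-2]$, and vanishes from $B_j-1$ on.

In the two base cases, write $A=A_{p+1}$ and $B=B_{p+1}$. By (5), $A\le B-1+\eta$.

*Base case $p=c-2$.* Here $d=A+B-1\le2B-2$, and
$$g_{p+1}(t)=\min(t+1,B)+\min(t,A-1)\qquad(t\geq0).$$
So $(S_{p+1})$ follows from (7).

*Base case $p\ge c-1$.* Put $r=r_p$. By (8), $\delta_{p+1}=F-G$. Here $F$ is the partial sum function of $\epsilon_p+\kappa_p$, and $G$ is that of $\mathbf 1_{[r+1,A)}+\mathbf 1_{[r,B)}$. Both have final value
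$$q=A+B-2r-1\le2(B-r)-1.$$

Let $t_0\ge r$ be least with $\kappa_p(t_0)=0$. By (F2), $\kappa_p\ge2$ on $[r,t_0-2]$. Together with (6) and (F1), this gives
$$q\ge2(t_0-r),\qquad F(t)\ge\min(q,\,2(t-r)+3)\quad(t\ge r).$$
Hence $t_0\le B-1$. By (F1), $I_{p+1}$ is generated in degrees $\le B-1$, and $F(t)=q$ for $t\ge B-1$.

On the other hand, $G(t)=0$ for $t<r$, and $G(t)\le2(t-r)+1$ for $t\ge r$. Moreover, $G$ first reaches $q$ at $t=B-1$. This proves $(S_{p+1})$.

*Inductive step.* Assume $(S_j)$, and put $b=B_{j+1}-B_j$. Let $F$ now be the partial sum function of $\delta_j-\mathbf 1_{[A_j,A_{j+1})}$, and let $K$ be that of $\kappa_j$. By (8),
$$\delta_{j+1}(t)=F(t)+K(t)-\#\bigl([B_j,B_{j+1})\cap[0,t]\bigr),\qquad F(\infty)+K(\infty)=b.\tag{9}$$

Suppose $j<w$. By (5), the summand defining $F$ is nonnegative, except possibly for one value $-1$ at $t=B_j-1$ when $\eta=1$. That value is compensated by $\delta_j(1)\ge1$. So $F$ is nonnegative, is positive on $[A_{j+1},B_j-2]$, and is constant from $B_j-1$ on.

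Let $t_0\ge B_j-1$ be least with $\kappa_j(t_0)=0$. Then $t_0-B_j+1\le K(\infty)\le b$, so $t_0\le B_{j+1}-1$. By (F1), $I_{j+1}$ is generated in the required degrees, and
$$b\ge F(t)+K(t)\ge\min(b,\,t-B_j+2)\qquad(t\ge B_j-1).$$
The term subtracted in (9) equals $\min(b,t-B_j+1)$ in this range, and vanishes for smaller $t$. This proves $(S_{j+1})$.

*The contradiction.* For $j=w$ we have $b=0$, so (9) gives $F(\infty)\le0$. But $(S_w)$ and (5) give
$$F(\infty)\ge(B_w-1-A_w)+\eta-(A_{w+1}-A_w)\ge1.\qquad∎$$

## 7. Proofs of Theorems B and C

### Generators

Let $X$ be as in Section 6. By (2) and (6), $\ell_j>0$ for every $j\ge c-1$. Since $c\ge2$, we have $\dim\Pi\geq1$. So $\gamma_{c-1},\dots,\gamma_n$ are all defined. They are also defined when $k=0$ and $d,n\ge2$. In that case type II cannot occur, because it defines a scheme of positive dimension.

Proposition 4, Corollary 6 and Proposition 7 now show:

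- The $k+2$ curves $\gamma_{c-1},\dots,\gamma_n$ generate $H_2(H(\mathbb C);\mathbb Z)$.
- The $k+1$ loops $\gamma_c,\dots,\gamma_n$ generate $\pi_1(Z)=\pi_1(\mathcal H)$.

The first statement and Lemma 1 complete the proof of Theorem C. By the second statement and Lemma 1, $\pi_1(\mathcal H)\cong(\mathbb Z/2)^{k+1}$ as soon as these loops commute and have trivial squares.

### Relations when $\ell_{n-1}\ge2$

We first check that $\ell_{n-1}\ge2$ unless $X$ is a twisted cubic. For $k=0$ we have $\ell_{n-1}=d$. For $k\ge1$, by (2) and (6), it suffices to show $\epsilon_{n-2}(2)\ge1$. If $k=1$ and $d\ge4$, this follows from (7). If $k\ge2$, it follows from the first formula in (2), since $r_{n-3}\ge3$.

Assume therefore that $\ell_{n-1}\ge2$ and $n\ge3$. Then $J$ has $n$ minimal generators, so $\dim\Pi\ge2$ and $\gamma_n^2=1$. This settles $k=0$.

For $k\ge1$, fix $f_j=z_j^{\ell_j}$ for $j<c$ in (3), and let the other forms vary. This maps a product of real projective spaces, each of dimension at least $2$, into $Z$. The loops $\gamma_c,\dots,\gamma_{n-1}$ come from lines in the separate factors. So they commute and have trivial squares.

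Now take the same family with $\deg f_{n-1}=\ell_{n-1}-1$, and call its ideals $J_f$. Each $J_f$ has two homomorphisms to $\mathcal O_o$:

- The map $\phi(g)=(\partial_0g)(o)$, which is linear because $J_f$ vanishes at $o$.
- The map $\phi_f$ that divides by $f_0$, sets $z_0=0$, divides by $f_1$, sets $z_1=0$, and so on, finally dividing by $f_{n-1}$ and evaluating at $o$.

Since $c\geq2$, we have $z_0\in J_f$, with $\phi(z_0)=1$ and $\phi_f(z_0)=0$. Also $\phi_f\ne0$. So the two maps are independent.

The kernels of their nonzero linear combinations give a continuous map to $Z$ from an $\mathbb{RP}^1$-bundle over the parameter space of the $f$. One fibre is $\gamma_n$. The section
$$\ker\phi_f=I(f_0,\dots,f_{n-2},z_{n-1}f_{n-1})$$
contains $\gamma_c,\dots,\gamma_{n-1}$. Hence $\gamma_j\gamma_n\gamma_j^{-1}=\gamma_n^{\pm1}=\gamma_n$. This proves Theorem B except for twisted cubics.

### Twisted cubics

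Let $P=3t+1$, and first let $n=3$. Below, $y,y'$ denotes a basis of $\langle z_0,z_1\rangle$, and $0\ne\lambda\in\langle z_2,z_3\rangle$. Let $\mathbb T=\mathbb{RP}^1\times\mathbb{RP}^1$ be the torus of pairs $([y],[\lambda])$.

Let $Z'\subset Z$ consist of the schemes with an embedded point. Removing the embedded points raises the genus. By Section 3 the result has genus $1$ and is planar. So such a scheme is a plane triple line $V(y,y'^3)$ with one embedded point, at $L\cap V(\lambda)$.

The fibre of the ideal $(y,y'^3)$ at this point is the direct sum of the lines spanned by $y$ and by $y'^3$. These form two real line bundles on $\mathbb T$. Each is nontrivial on both circles, so they are isomorphic. Hence
$$Z'\cong\mathbb T\times\mathbb{RP}^1,$$
with fibre $\gamma_3$, and the ideals $(y^2,yy',y\lambda,y'^3)$ form a constant section.

For $X'\in Z\setminus Z'$, projection to $L$ gives $\mathcal O_{X'}=\mathcal O_L\oplus\mathcal N$. The nilradical $\mathcal N$ is a vector bundle of rank $2$ and degree $-2$, with $\mathcal N^3=0$. It is generated multiplicatively by the image of $(z_0,z_1):\mathcal O(-1)^2\to\mathcal N$. If this image were a line bundle $\mathcal O(a)$, then $\mathcal N\cong\mathcal O(a)\oplus\mathcal O(2a)$, which has the wrong degree. So the map is an isomorphism.

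If $\mathcal N^2=0$, the ideal of $X'$ is $(z_0,z_1)^2$. Otherwise, the annihilator of $\mathcal N$ is a subbundle $\mathcal O(-a)$ with $a\ge1$. Multiplication gives a nonzero map $\mathcal O(2a-4)\to\mathcal O(-a)$, so $a=1$.

Thus $Z\setminus Z'$ consists of the ideals
$$(y^2,\ yy',\ y'^3,\ y'^2-ty\lambda),\qquad t\ge0.$$
For $t=0$ they all equal $(z_0,z_1)^2$. As $t\to\infty$ they tend to the constant section above. So $Z$ is obtained from $Z'$ by attaching a cone over the connected double cover of $\mathbb T$ that records the sign of $y\lambda$. Van Kampen's theorem gives
$$\pi_1(Z)\cong\mathbb Z/2\times\mathbb Z,$$
with generators $\gamma_2$ and $\gamma_3$ respectively.

For $n\ge4$, the space just described embeds in $Z$ through $V(z_0,\dots,z_{n-4})$. So $\gamma_{n-1}^2=1$, and $\gamma_{n-1}$ commutes with $\gamma_n$. Now $J$ has $n-1\ge3$ minimal generators, so also $\gamma_n^2=1$. This completes the proof of Theorem B. ∎
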